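\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\be}{\begin{equation}}\newcommand{\ee}{\end{equation}}
\newcommand{\pa}{\partial}\newcommand{\ep}{\varepsilon}
\newcommand{\F}{{\cal F}}\newcommand{\D}{{\cal D}}
\newcommand{\Rem}{{\cal R}}\newcommand{\Pp}{{\cal P}}
\newcommand{\Tr}{{\rm Tr}\,}\newcommand{\Str}{{\rm Str}\,}
\newcommand{\bE}{\mathbf{E}}
\begin{document}
\title{Casimir free energy of a sphere and a plane at small separation, uniformly in temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an expansion of the electromagnetic Casimir free energy of a conducting sphere of radius $R$ at a small distance $d$ from a conducting plane, with an error bound that is uniform in the temperature. Besides the proximity force approximation and its known first correction, the expansion contains the determinant of a two-dimensional Schr\"odinger operator without parameters. At zero temperature this gives the exact coefficient of the correction of relative order $(d/R)^{3/2}$, with a remainder $O((d/R)^{13/8})$ up to logarithms. The coefficient lies between $2.5$ and $2.8$, and the first terms of its series give $2.647$. At finite temperature we find a crossover at $T\sim(Rd)^{-1/2}$ and obtain the thermal corrections on both sides of it. For high temperature we find the exact coefficient of the term linear in $\ln(d/R)$.
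\end{abstract}
\maketitle

\section{Introduction}
The free energy of the electromagnetic field between a conducting sphere and a conducting plane is given exactly by a functional determinant. Starting from it, Bordag and Pirozhenko \cite{BP} showed that the proximity force approximation (PFA) is the leading term for $\ep=d/R\to0$ at medium temperature, $dT\ll1\ll RT$, and at high temperature, $dT\gg1$. Several corrections have been found since. At $T=0$ the term of relative order $\ep$ was obtained from the determinant \cite{TBN} and from the derivative expansion \cite{FLM11,BEJK}. For the zeroth Matsubara frequency, the electric part was solved in \cite{BE} and the leading correction $\ln^2\ep$ was found in \cite{Bim}. Henning et al.\ \cite{Hen} calculated the first correction for each non-zero frequency and summed it at medium temperature.

Numerical data at $T=0$ show that the next term is of relative order $\ep^{3/2}$. The lowest order of a saddle point expansion gives the coefficient $15(10+3\pi)/(4\pi^3)\approx2.35$, which is only about $90\%$ of the numerical value \cite{Sch,Rev}. Non-analytic terms in the derivative expansion were traced to a gapless mode in \cite{FLM12}. Recently Fosco and Mazzitelli \cite{FM} isolated this mode for a Neumann scalar by flattening the gap. By an effective field theory argument they wrote its contribution as a lower-dimensional determinant and obtained the $\ep^{3/2}$ term for a cylinder. The same mechanism underlies our calculation.

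Here we treat the electromagnetic field and the sphere, and we bound the remainder at all frequencies. The main result is the expansion \eqref{main}, which holds uniformly for $0\le T<\infty$. It gives the exact coefficient of $\ep^{3/2}$. It also shows that the region of medium temperature consists of two parts, and that the expansion used in \cite{Hen} applies to the upper one only. To our knowledge, neither these results nor any error bound for this expansion were available before.

Section 2 contains the formulas we take from the literature. In section 3 we study the field in the gap, and in section 4 we derive the expansion. Sections 5, 6 and 7 evaluate it at zero, high and medium temperature, and section 8 contains the conclusions.

\noindent We set $\hbar$, $k_{\rm B}$ and the speed of light equal to one.

\section{Basic formulas}
With the round trip matrix $\mathbf M$ of the electromagnetic field \cite{BP} and $\xi_n=2\pi nT$, the free energy and the vacuum energy are
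\be\label{F}
\F=\frac T2\,\Xi(0)+T\sum_{n=1}^\infty\Xi(\xi_n),\qquad
E_0=\int_0^\infty\frac{d\xi}{2\pi}\,\Xi(\xi),\qquad
\Xi(\xi)=\Tr\ln\left(1-\mathbf M(\xi)\right).
\ee
The thermal part is $\F_T=\F-E_0$. We assume $0<d\le R$ and introduce the lateral size of the gap,
\be
\ell=\sqrt{2Rd}\,.
\ee
The letters $c$, $C$, $p$ denote positive constants that may change from line to line. Like the constants implied by $O(\cdot)$, they do not depend on $d$, $R$, $\xi$ or $T$.

We need two known results. The first is from section 3.1 of \cite{Hen}. For $\ep\to0$ at fixed $\xi d>0$ one has $\Xi=\Xi_{\rm PFA}+\Xi_1+o(1)$, where
\be\label{Xi1}
\Xi_{\rm PFA}(\xi)=-\frac{{\rm Li}_3(e^{-2\xi d})}{2\ep},\qquad
\Xi_1(\xi)=\sum_{k=1}^\infty\left[\frac{{\rm E}_1(2k\xi d)}{2k}+\frac{k^2-1}{6k^3}\,e^{-2k\xi d}\right]
\ee
and ${\rm E}_1$ is the exponential integral. Inserting $\Xi_{\rm PFA}$ into \eqref{F} gives the leading term $\F^{\rm PFA}$ found in \cite{BP}.

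The second is the spectral meaning of the determinant. Let $\Delta\ge0$ be the operator of the quadratic form
\be
Q(\bE)=\|{\rm curl}\,\bE\|^2+\|{\rm div}\,\bE\|^2
\ee
on vector fields whose tangential components vanish on both sides of the mirrors. We use the same letters for a scalar field with Dirichlet conditions, and we put $G=\xi^2(\Delta+\xi^2)^{-1}$. The symbol $\Str$ denotes the vector trace minus the scalar trace, which removes the longitudinal modes. Then
\be\label{Z}
Z(\xi)\equiv-\xi^4\frac{\pa^2\,\Xi}{\pa(\xi^2)^2}
=\Str\left[G_{\rm PS}^2-G_{\rm P}^2-G_{\rm S}^2+G_0^2\right].
\ee
The indices show which of the plane and the sphere are present. This is the standard relation between the determinant and the mode sum; see \cite{SW} for a mathematical treatment with compact conductors. Since $\Xi$ decreases exponentially, it is inverted by
\be\label{inv}
\Xi(\xi)=-2\int_\xi^\infty\frac{dt}{t}\left(1-\frac{\xi^2}{t^2}\right)Z(t).
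\ee

The new term in our expansion will be the regularized determinant in two dimensions
\be\label{D}
\D(z)=\Tr\left[\ln(1+X)-X\right],\qquad X=V\,(-\nabla^2+z^2)^{-1},\qquad
V(r)=\frac{r^2-2}{(1+r^2)^2}\,.
\ee
Because $\int d^2x\,V^2=\pi$, its second order term gives
\be\label{Dlarge}
\D(z)=-\frac1{8z^2}+O(z^{-4}),\qquad z\to\infty .
\ee

\section{The field in the gap}
In this section we reduce the field in the narrow part of the gap to two dimensions and derive locality estimates that are uniform in $d$. We measure lengths in units of $1/\xi$, so that $\xi=1$. Unless stated otherwise, $R$ exceeds a large constant $R_0$.

Let $x$ be the coordinate in the plane. For $|x|\le R/2$, the width of the gap and the length over which it varies are
\be
h(x)=d+R-\sqrt{R^2-x^2},\qquad \rho(x)=\sqrt{2Rh(x)}\,.
\ee
The length $\rho$ is comparable to $\sqrt{\ell^2+x^2}$. We have $|\nabla h|\le C\rho/R$, and the second derivatives of $h$ are $O(1/R)$. With $x_3=sh(x)$, $0\le s\le1$, we compare the Euclidean metric $g$ with a simpler one,
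\be
g=dx^2+(h\,ds+s\,dh)^2,\qquad g_0=dx^2+h^2ds^2 .
\ee
We write the field as $\bE=E_idx^i+Wds$. The boundary condition is $E_i=0$ at $s=0,1$ for any metric. We consider fields supported where $\rho\le\sigma R$, with $1/R\le\sigma\ll1$.

For $g_0$ the modes $E_i\propto\sin\pi js$, $W\propto\cos\pi js$ decouple. The mirrors are totally geodesic in this metric, so the Bochner formula reads $Q_{g_0}=\int(|\nabla\bE|^2+{\rm Ric}(\bE,\bE))$. The connection coefficients are $O(1/\rho)$ and the curvature is $O(1/\rho^2)$. Since $1/\rho\le\sigma/(2h)$, these terms can be absorbed for $j\ge1$. With $u$ denoting the orthonormal components times $\sqrt h$, we get
\be\label{massive}
Q_{g_0}\ge\frac12\int d^2x\left(|\nabla u|^2+\frac{\pi^2j^2}{h^2}|u|^2\right),\qquad j\ge1 .
\ee
The scalar field has only modes of this kind.

The mode $j=0$ is the TEM mode $\bE=W(x)ds$, where $W$ is the voltage across the gap. For it
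\be
Q_{g_0}=\int\frac{d^2x}{h}\,|\nabla W|^2,\qquad \|\bE\|^2=\int\frac{d^2x}{h}\,|W|^2 .
\ee
Replacing $h$ by the parabola $d+x^2/(2R)$ changes both integrals by factors $1+O(\sigma^2)$. After that, $u=W/\sqrt h$ is governed by the non-negative operator
\be\label{P}
\Pp=-\nabla^2+V_\ell,\qquad
V_\ell=\frac34\frac{|\nabla h|^2}{h^2}-\frac12\frac{\nabla^2h}{h}=\frac1{\ell^2}V\!\left(\frac{|x|}{\ell}\right).
\ee
The weight is $1/h$ here, whereas it is $h$ for the Neumann scalar of \cite{FM}. The latter would give the different potential $(r^2+2)/(1+r^2)^2$.

Now we return to $g$. The norms of $\bE$ and of ${\rm curl}\,\bE$ change by factors $1+O(\sigma)$. The divergence changes by
\be
{\rm div}_g\bE-{\rm div}_{g_0}\bE=-\frac1h\left[s\,\pa_i(W\pa_ih)+\pa_s\left(sE_i\pa_ih-\frac{s^2|\nabla h|^2}{h}W\right)\right].
\ee
This is bounded by $C\sigma$ times the sum of $|\nabla W|/h$, $|W|/h$, $|E_i|/h$, $|\pa_sE_i|/h$ and $|\pa_sW|/h^2$. The last three contain only modes with $j\ge1$ and are controlled by \eqref{massive}. The second is at most $|\bE|$. The first is controlled because $(\pa_iW-\pa_sE_i)/h$ is a component of the curl. Hence
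\be\label{comp}
Q_g+\|\cdot\|_g^2=\left(1+O(\sigma)\right)\left(Q_{g_0}+\|\cdot\|_{g_0}^2\right).
\ee
For the scalar field the same relation is immediate.

Next we count modes. We claim that $Q$, restricted to fields supported in any ball of radius 2, has at most $C\lambda^{3/2}$ eigenvalues below $\lambda\ge1$. This holds in each configuration in \eqref{Z}, for all $R$ and all $d\le R$.

First let $R\ge R_0$. Outside the part $\rho\le C$ of the gap, the mirrors can be made flat by coordinates in which the metric is $C^1$-close to the Euclidean one, see \eqref{locmet} below. For flat mirrors $Q=\|\nabla\bE\|^2$ and the claim is elementary. In the part $\rho\le C$ we use \eqref{comp}, and \eqref{massive} covers $j\ge1$. For $j=0$ we note that $V_\ell\ge-2/\ell^2$ and that $V_\ell$ is negative only for $|x|<\sqrt2\,\ell$. We cover this disk by a fixed number of small squares and require $u$ to have mean zero on each. By Poincar\'e's inequality $\Pp\ge-\nabla^2/2$ on this subspace of bounded codimension, and the claim follows.

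For $R<R_0$ we use a partition $\phi_1^2+\phi_2^2=1$, where $\phi_1$ is supported within a distance $5R$ of the center of the sphere and $\phi_2$ vanishes within $4R$. This changes $Q$ by a potential $O(R^{-2})$ in a region of size $O(R)$. The first part reduces to the previous case by rescaling. The second part sees only the plane, and the potential is again absorbed at the cost of a bounded codimension.

We divide space into unit cells with smooth cutoff functions $\phi$. Multiplication by $\phi$ is bounded in the norm defined by $Q+\|\cdot\|^2$. The counting bound therefore gives $\|\phi\,G^{1/2}\|_4\le C$, where $\|A\|_q^q=\Tr|A|^q$. Conjugation by $e^\psi$ changes $Q+\|\cdot\|^2$ by a relative amount $O(\sup|\nabla\psi|)$. For small $|\nabla\psi|$ we thus have $e^\psi Ge^{-\psi}=G^{1/2}BG^{1/2}$ with $\|B\|\le2$, which is the argument of Combes and Thomas \cite{CT}. For two cells at distance $\Lambda$ it follows that
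\be\label{CT}
\|\phi\,G\,\phi'\|_2\le Ce^{-c\Lambda}.
\ee
In particular each cell contributes $O(1)$ to $\Tr G^2$.

Suppose that two problems coincide within a distance $\Lambda$ of a cell. We insert into the resolvent identity a cutoff which equals one up to the distance $\Lambda/2$ and vanishes beyond $\Lambda$. The difference of the resolvents then comes from the region where the cutoff varies. By the same weighted estimate, the contributions of the cell to $\Tr G^2$ differ by $O(e^{-c\Lambda})$. We call this property locality. It implies that a cell at distance $\Lambda$ from at least one of the two mirrors contributes $O(e^{-c\Lambda})$ to \eqref{Z}. The estimate \eqref{CT} and locality also hold for $\Pp$.

\section{The free energy at small separation}
We keep the units of section 3 and put $\Lambda=K\ln R$ with a large constant $K$, so that errors $e^{-c\Lambda}$ are negligible. Let $\chi\ge0$ be a smooth radial function on the unit disk with integral one. We write $Z=\int d^2x_0\,w(x_0)$ and define the corresponding density of the TEM mode,
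\be
w(x_0)=\Str\chi(x-x_0)\left[G_{\rm PS}^2-G_{\rm P}^2-G_{\rm S}^2+G_0^2\right],\qquad
w_\Pp(x_0)=\Tr\chi(x-x_0)(\Pp+1)^{-2}.
\ee
By locality $w=O(e^{-ch})$, and the region $|x_0|>R/2$ is negligible. We calculate $w$ in two overlapping regions.

The outer region is $\rho(x_0)\ge C\Lambda$. Let $H=h(x_0)\le\Lambda/2$. We put $x=x_0+y$ and $x_3=y_3\,q(y)$ with $q(y)=h(x_0+y)/H$. The mirrors are then at $y_3=0$ and $y_3=H$, and the metric is
\be\label{locmet}
dy^2+(q\,dy_3+y_3\,dq)^2 .
\ee
By locality we may switch off its deviation from the Euclidean metric, smoothly and radially, outside the radius $2\Lambda$.

Now we replace $q(y)$ by $q(\alpha y)$. For complex $|\alpha|\le c\rho/\Lambda$ the deviation is small in $C^1$. The four quadratic forms are then small analytic perturbations of the flat ones, on fixed domains and uniformly in $H$, so \eqref{CT} and locality remain valid. Hence $w$ is analytic and $O(e^{-cH})$ in this disk. It is even in $\alpha$, as the reflection $y\to-y$ shows. The coefficient of $\alpha^2$ is quadratic in the first derivatives of $q$ at $y=0$ and linear in the second ones. Rotational symmetry and Cauchy's estimate give, at $\alpha=1$,
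\be\label{outer}
w=w_{\rm loc}+O\!\left(\frac{\Lambda^4}{\rho^4}\right),\qquad
w_{\rm loc}=w_0(h)+A(h)\frac{|\nabla h|^2}{h^2}+B(h)\frac{\nabla^2h}{h}\,.
\ee
Here $w_0(H)=H(\coth H-1)/(4\pi)$ is the value for parallel planes. In second order perturbation theory the vertices grow only polynomially, so by \eqref{CT} the cutoff can be removed from $A$ and $B$. They are then functions of $H$ alone, bounded by $Ce^{-cH}$. For $H>\Lambda/2$ the estimate \eqref{outer} holds trivially. For the TEM mode, the resolvent expansion in $V_\ell$ gives in the same way
\be\label{outerP}
w_\Pp=\frac{1-V_\ell}{4\pi}+O\!\left((\ell^2+x_0^2)^{-2}\right),\qquad \ell^2+x_0^2\ge1 .
\ee

The inner region is $\rho(x_0)\le R^{1/3}$. The free density of $\Str G_0^2$ is $1/(4\pi)$. A flat mirror does not change it, because the image terms of the three vector components and of the scalar cancel. The sphere alone changes it by $O(\Lambda/R)$ per cell, which is the change of the metric needed to flatten it. Below the plane $G_{\rm PS}=G_{\rm P}$, and inside the sphere $G_{\rm PS}=G_{\rm S}$. Up to $O(\Lambda^2/R)$, the density $w$ is therefore the contribution of $G_{\rm PS}^2$ from the gap minus $h/(4\pi)$.

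In the gap we restrict the fields to $|x-x_0|<\Lambda$ and use \eqref{comp} with $\sigma=C(\rho+\Lambda)/R$. On this domain $\Tr G^2\le C\Lambda^2$, so the change to $g_0$ and to the parabola costs $O(\sigma\Lambda^2)$. By \eqref{massive} the modes $j\ge1$ contribute $O(\Lambda^2\max h^2)$. Since $h^2\le\rho/R$ in this region, we obtain
\be\label{inner}
w=w_\Pp-\frac h{4\pi}+O\!\left(\Lambda^p\,\frac{1+\rho}{R}\right).
\ee

The overlap fixes $A$ and $B$ at small argument. For a given small $H$ we choose $R$ such that $h=H$ corresponds to $\rho=R^{1/5}$. All errors in \eqref{outer}--\eqref{inner} are then $O(\Lambda^pR^{-4/5})$, while $|\nabla h|^2/h^2\simeq4x_0^2/\rho^4$ and $\nabla^2h/h\simeq4/\rho^2$. Comparing the formulas for $d=H$ and for $d=H/2$ we find
\be\label{AB}
A(H)=-\frac3{16\pi}+O(H^{2/3}|\ln H|^p),\qquad B(H)=\frac1{8\pi}+O(H^{2/3}|\ln H|^p).
\ee

We return to the given geometry and consider the difference
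\be
\delta w=\left(w-w_{\rm loc}\right)-\left(w_\Pp-\frac{1-V_\ell}{4\pi}\right).
\ee
For $\rho\ge R^{1/5}$ it is $O(\Lambda^4/\rho^4)$ by \eqref{outer} and \eqref{outerP}. For $\rho\le R^{1/5}$ it is $O(\Lambda^p(1+\rho)/R+h^{2/3}|\ln h|^p/\rho^2)$ by \eqref{inner} and \eqref{AB}. The second region is empty if $\ell>R^{1/5}$. Integration gives
\be\label{dw}
\int d^2x\,|\delta w|\le C\Lambda^p\min\{R^{-2/5},\ell^{-2}\}.
\ee

The remaining integrals are simple. The second bracket in $\delta w$ is the density of $(\Pp+1)^{-2}$ with the orders zero and one in $V_\ell$ removed, so that
\be\label{ZP}
Z_\Pp(\ell)\equiv\int d^2x\left(w_\Pp-\frac{1-V_\ell}{4\pi}\right)=-z^4\frac{\pa^2\D}{\pa(z^2)^2}\bigg|_{z=\ell}.
\ee
For $w_{\rm loc}$ we use $d^2x=2\pi(R+d-h)\,dh$. Up to factors $1+O(h/R)$ we have $|\nabla h|^2=2(h-d)/R$ and $\nabla^2h=2/R$. With an error $O(e^{-cd}/R)$, which is within \eqref{dw}, the integral is
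\be\label{Zloc}
Z_{\rm loc}=2\pi\int_d^\infty dH\left[(R+d-H)\,w_0(H)+2A(H)\frac{H-d}{H^2}+\frac{2B(H)}H\right].
\ee
Thus $Z-Z_{\rm loc}-Z_\Pp$ obeys the bound \eqref{dw}.

It remains to consider $R<R_0$. Here $Z$ and $w_\Pp$ are bounded by section 3. From \eqref{AB}, \eqref{outerP} and the integral of $V_\ell$ over the unit disk we get
\be\label{small}
Z_{\rm loc}=\tfrac14\ln d+O(1),\qquad Z_\Pp(\ell)=-\tfrac12\ln\ell+O(1).
\ee
The dependence on $d$ cancels in the sum. So $Z-Z_{\rm loc}-Z_\Pp=O(1+|\ln R|)$, which is again $O(\min\{R^{-2/5},\ell^{-2}\})$.

We now restore $\xi$ and apply \eqref{inv}. The term $Z_\Pp$ gives $\D(\xi\ell)$. The term $Z_{\rm loc}$ gives $\ep^{-1}X_0(\xi d)+X_1(\xi d)$ with two functions $X_0$, $X_1$ of one variable. For $\ep\to0$ at fixed $\xi d$ all other terms vanish, so these two terms are the ones in \eqref{Xi1}. We have shown that, for all $\xi>0$ and $d\le R$,
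\be\label{Xi}
\Xi(\xi)=\Xi_{\rm PFA}(\xi)+\Xi_1(\xi)+\D(\xi\ell)+\Rem(\xi),
\ee
\be\label{Rem}
|\Rem|+|\xi\Rem'|+|\xi^2\Rem''|\le C\ln^p(2+\xi R)\,\min\left\{(\xi R)^{-2/5},(\xi\ell)^{-2}\right\}.
\ee
The right side of \eqref{Rem} is comparable to a decreasing function, so its Matsubara sum is bounded by a constant times its integral. The two powers cross at $\xi R\sim\ep^{-5/8}$. This gives our main result,
\be\label{main}
\F=\frac T2\,\Xi(0)+T\sum_{n=1}^\infty\Big[\Xi_{\rm PFA}(\xi_n)+\Xi_1(\xi_n)+\D(\xi_n\ell)\Big]
+O\!\left(\frac{\ln^p(2/\ep)}{R\,\ep^{3/8}}\right),
\ee
uniformly for $0\le T<\infty$. At $T=0$ the sum becomes an integral. The number $\Xi(0)$ does not depend on $T$ and is considered in section 6.

For the thermal part there is a second estimate. By the trapezoidal rule, the contribution of $\Rem$ to $\F_T$ is at most
\be\label{RT}
C\left[\int_0^{\xi_1}d\xi\,|\Rem|+T|\Rem(\xi_1)|+T^2\int_{\xi_1}^\infty d\xi\,|\Rem''|\right]
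\le C\,T\,\frac{\ln^p(2+RT)}{(RT)^{2/5}}\,,
\ee
uniformly in $d$.

The expansion may be differentiated with respect to $d$. In the plane wave basis $\mathbf M$ has the form $e^{-kd}\,\mathbf N\,e^{-kd}$, where $k$ is the normal decay constant and $\mathbf N\ge0$ is independent of $d$ \cite{KK}. An imaginary part of $d$ only adds unitary factors, so $|\Xi|$ is bounded by its value at ${\rm Re}\,d$. The resolvent expansion and $\Pp\ge0$ give $|\D(z)|\le C|z|^{-2}$ for $|\arg z^2|\le\pi/6$. Thus $\Rem$ is analytic in a disk of radius $d/2$ around $d$, where it exceeds the bound \eqref{Rem} at most by a fixed power of $(\xi R+1/\xi R)/\ep$. The Landau--Kolmogorov inequality with a sufficiently high derivative then bounds $d\,\pa_d\Rem$ by \eqref{Rem} times an arbitrarily small power of this quantity.

\section{The free energy at zero temperature}
At $T=0$ the integrals of \eqref{Xi1} are elementary, and \eqref{main} becomes
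\be\label{E0}
E_0=-\frac{\pi^3R}{720d^2}\left[1+\left(\frac13-\frac{20}{\pi^2}\right)\ep+\theta\,\ep^{3/2}+O\!\left(\ep^{13/8}|\ln\ep|^p\right)\right]
\ee
for $\ep\to0$, with
\be\label{theta}
\theta=\frac{360\sqrt2}{\pi^3}\,\kappa,\qquad \kappa=-\int_0^\infty\frac{dz}{2\pi}\,\D(z).
\ee
For any $\eta>0$ the force is
\be
f=-\frac{\pi^3R}{360d^3}\left[1+\left(\frac16-\frac{10}{\pi^2}\right)\ep+\frac\theta4\,\ep^{3/2}+O_\eta\!\left(\ep^{13/8-\eta}\right)\right].
\ee

In the rest of this section we evaluate $\kappa$. In partial waves $\kappa=\sum_m\kappa_m[V]$, with
\be\label{km}
\kappa_m=\int_0^\infty\frac{dz}{2\pi}\sum_\lambda\left[\lambda-\ln(1+\lambda)\right]
=\int_0^\infty\frac{dz}{2\pi}\left[\int_0^\infty dr\,rV\,I_m(zr)K_m(zr)-\ln f_m(z)\right].
\ee
Here $\lambda$ runs over the eigenvalues of the block $X_m$ of $X$, and $f_m=\det(1+X_m)$ is the Jost function.

The largest part comes from $m=0$, where the Born series diverges at small $z$. We avoid this by a Darboux transformation. If $u$ is the regular solution for $m=0$ with $u(0)=1$, then $\tilde u=u'+ru/(1+r^2)$ solves the equation for $m=1$ with the potential
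\be
U(r)=-\frac{r^2}{(1+r^2)^2}\,.
\ee
We have $\tilde u\simeq zI_1(zr)$ for $r\to0$ and $\tilde u\simeq f_0\,zI_1(zr)$ for $r\to\infty$. Hence $f_0[V]=f_1[U]$, and $\kappa_0[V]$ differs from $\kappa_1[U]$ only through the first term in the last bracket of \eqref{km}. We use
\be\label{IK}
\int_0^Ndz\,I_\nu(zr)K_\nu(zr)=\frac{\ln(2Nr)-\psi(\nu+\frac12)}{2r}+o(1),\qquad N\to\infty,
\ee
together with $\int V dr=\int U dr=-\pi/4$ and $\int(V-U)\ln r\,dr=\pi$. The difference is $(\pi/2-\pi/4)/(2\pi)$, so that
\be\label{kappa}
\kappa=\frac18+\kappa_1[U]+2\sum_{m=1}^\infty\kappa_m[V].
\ee

The eigenvalues that enter \eqref{kappa} are easily bounded. From $-1<r^2U\le0$ we get $-1<\lambda\le0$ for $U$. For $V$ we have $r^2V<1$. Moreover, the positive function $r^m(1+r^2)^{-(3m+1)/2}$ solves the radial equation at $z=0$ with the potential $(m+1)(3m+1)V$, so that this radial operator is non-negative. Therefore
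\be\label{lam}
-\frac1{(m+1)(3m+1)}\le\lambda<\frac1{m^2},\qquad m\ge1 .
\ee
All Born series in \eqref{kappa} thus converge for every $z>0$.

They start with $\kappa_m^{(2)}=(4\pi)^{-1}\int dz\,\Tr X_m^2$. Integrating the power series of $I_m^2$ term by term gives, for $x<1$ and with $a_n=4^{-n}\binom{2n}{n}$,
\be
\int_0^\infty dz\,I_m^2(xz)K_m^2(z)=\frac{\pi^2}4\sum_{n\ge m}a_n^2a_{n+m}a_{n-m}\,x^{2n}.
\ee
The radial integral is $\int dr\,r^2V(r)V(xr)=\pi P_V(x)/(2x)$, and likewise for $U$. We obtain
\be
\kappa_m^{(2)}=\frac{\pi^2}{16}\sum_{n\ge m}a_n^2a_{n+m}a_{n-m}\int_0^1dx\,x^{2n}P(x),\qquad
P_V=\frac{7x-1-x^2}{2(1+x)^3},\quad P_U=\frac{1+3x+x^2}{2(1+x)^3}.
\ee
The terms are elementary and decrease like $5/(512n^3)$. Those with $n\le5$ and the asymptotic tail give
\be\label{num}
\kappa_1^{(2)}[U]=0.00847,\qquad \kappa_1^{(2)}[V]=0.00780,\qquad \kappa_0^{(2)}[V]=0.13879 .
\ee
The sum over all $m$ follows from the Fourier transform $\tilde V(k)=\pi(2K_0(k)-3kK_1(k))$. It equals $(64\pi)^{-1}\int_0^\infty dk\,\tilde V^2=11\pi^3/2048$, so the waves $m\ne0$ contribute $0.02775$. Through second order, \eqref{kappa} gives $\kappa^{(2)}=0.1612$, or
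\be\label{theta2}
\theta^{(2)}=2.647 .
\ee

Finally we bound the full sum. The ratio $2[\lambda-\ln(1+\lambda)]/\lambda^2$ decreases with $\lambda$. By \eqref{lam}, $\kappa_m[V]/\kappa_m^{(2)}[V]$ lies between $0.613$ and $1.093$ for $m=1$, and between $0.859$ and $1.033$ for $m\ge2$. For the same reason $\kappa_1[U]\ge\kappa_1^{(2)}[U]$.

For an upper bound on $\kappa_1[U]$ we use $t=\ln r$. The radial operator becomes $-\pa_t^2+1+z^2r^2+v$ with $v=r^2U$. The Golden--Thompson inequality \cite{Simon}, applied in the proper time representation, gives
\be
\sum_\lambda\left[\lambda-\ln(1+\lambda)\right]\le\int dt\int_0^{v}dv'\left[I_1K_1(zr)-I_\nu K_\nu(zr)\right],\qquad\nu=\sqrt{1+v'}\,.
\ee
With \eqref{IK} and $\psi'(\nu+\frac12)<1/\nu$ we find
\be
\kappa_1[U]\le\frac1{8\pi}\int_0^\infty\frac{dr}{r^2}\left[(1+v)\ln(1+v)-v\right]
=\frac1{16}\left(\ln\frac4{1+\sqrt2}+3\sqrt2-\frac92\right)<0.0155 .
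\ee
Adding up, $0.153<\kappa<0.1702$, and therefore
\be\label{bounds}
2.5<\theta<2.8 .
\ee
This excludes the saddle point value $2.35$. The numerical data described in \cite{Sch,Rev} correspond to a coefficient of about $2.6$, in agreement with \eqref{theta2} and \eqref{bounds}.

\section{The free energy at high temperature}
For $dT\to\infty$ only $\Xi(0)$ remains in \eqref{F}. We put
\be
L=\ln\frac R\ell=-\frac12\ln(2\ep),\qquad\cosh\mu=1+\ep,\qquad\nu=l+\tfrac12 ,
\ee
so that $\mu\simeq e^{-L}$. We start from the following results of \cite{BE,Bim}, obtained in bispherical coordinates. One has $\Xi(0)=2\,\Xi_{\rm D}+\ln L+\delta\Xi+o(1)$. Here $\Xi_{\rm D}=-\zeta(3)/(4\ep)-L/12+O(1)$ belongs to a Dirichlet scalar, and $\ln L$ comes from the neutrality of the sphere. The difference between a Neumann and a Dirichlet scalar is exactly
\be\label{dXi}
\delta\Xi=-\ln(1-e^{-\mu})+2\sum_{m=1}^\infty\ln\det\left(1+\omega B_m^{-1}\right),\qquad
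\omega_l=\frac{2\sinh\mu}{e^{2\mu\nu}-1}\,.
\ee
The matrix $\omega$ is diagonal. The matrix $B_m$, with indices $l\ge m$, is tridiagonal. Its diagonal is $2\nu\cosh\mu+\sinh\mu$ and, in symmetric form, its entry between $l-1$ and $l$ is $-\sqrt{l^2-m^2}$.

We write each logarithm of a determinant as $\int_0^1d\alpha\sum_l\omega_l\,[(B_m+\alpha\omega)^{-1}]_{ll}$. For comparison we take the matrix $B_m^{\alpha}$ with the same off-diagonal entries and the diagonal $\sqrt{l^2+\alpha}+\sqrt{(l+1)^2+\alpha}$. Its recursion has a regular and a decreasing solution,
\be
\frac{u_l^\pm}{u_{l-1}^\pm}=\frac{\sqrt{l^2+\alpha}\pm\sqrt{m^2+\alpha}}{\sqrt{l^2-m^2}}\,.
\ee
It follows that all diagonal entries of $(B_m^\alpha)^{-1}$ equal $1/(2\sqrt{m^2+\alpha})$.

The diagonals of $B_m+\alpha\omega$ and $B_m^\alpha$ differ by $O(\mu+\mu^2\nu+\nu^{-3})$, and both are at least as large as that of $B_m^0$. The entries of both inverses therefore lie between zero and those of $(B_m^0)^{-1}$, which are at most $(\nu_</\nu_>)^m/(2m)$. The resolvent identity now gives
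\be\label{diag}
\left[(B_m+\alpha\omega)^{-1}\right]_{ll}=\frac1{2\sqrt{m^2+\alpha}}+O\!\left(\frac{\mu\nu+\mu^2\nu^2+\nu^{-1}}{m^3}\right).
\ee
For $m=1$ and $\mu\nu\ge1$ this estimate is trivial. For $m=1$ and $\mu\nu<1$ one first truncates both matrices at $l=2/\mu$, which costs $O(\mu^2\nu^2)$.

After multiplication by $\omega_l$ and summation, the error in \eqref{diag} gives $O(1)$. The main term gives
\be\label{S}
2\sum_{m=1}^l\left(\sqrt{m^2+1}-m\right)=\ln\nu+\gamma+S+O(\nu^{-1}),\qquad
S=2\sum_{m=1}^\infty\left(\sqrt{m^2+1}-m-\frac1{2m}\right)=-0.21803,
\ee
where $\gamma$ is Euler's constant. Using $\sum_l\omega_l=L+O(1)$ and $\sum_l\omega_l\ln\nu=L^2/2-L\ln2+O(1)$, we arrive at
\be\label{Xi0}
\Xi(0)=-\frac{\zeta(3)}{2\ep}+\frac{L^2}2+\beta L+\ln L+O(1),\qquad
\beta=\frac56+\gamma-\ln2+S=0.49937 .
\ee
The first term was found in \cite{BP} and the second in \cite{Bim}. The saddle point calculation of \cite{Hen} corresponds to $\beta=1/2$, which is very close to the exact value but not equal to it.

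\section{The free energy at medium temperature}
In this section we assume $dT\ll1\ll RT$. The Mellin transform of $\Xi_1$ with respect to $2\xi d$ is
\be
\Gamma(s)\left[\frac{\zeta(s+1)}{2s}+\frac{\zeta(s+1)-\zeta(s+3)}6\right].
\ee
The Matsubara sum multiplies it by $\zeta(s)(4\pi dT)^{-s}$. The pole at $s=1$ belongs to the vacuum energy, and the pole at $s=0$ gives the leading thermal terms. With \eqref{Xi} and \eqref{RT} we obtain
\be\label{FT}
\frac{\F_T-\F_T^{\rm PFA}}T=\frac12\left(\Xi(0)+\frac{\zeta(3)}{2\ep}\right)-\frac{\ln^2(2dT)}8+\frac{\ln(2dT)}{12}-c_1+\Phi(T\ell)
+O\!\left(dT+\frac{\ln^p(RT)}{(RT)^{2/5}}\right).
\ee
Here $\F_T^{\rm PFA}\simeq-\pi^3RT^2/36$ is the thermal part of $\F^{\rm PFA}$. The constant is $c_1=\pi^2/32-\gamma^2/4-\gamma_1/2-\zeta(3)/12$, where $\gamma_1$ is the first Stieltjes constant. The crossover function is
\be
\Phi(\tau)=\frac\kappa\tau+\sum_{n=1}^\infty\D(2\pi n\tau).
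\ee
The error in \eqref{FT} tends to zero throughout the region of medium temperature, whatever the value of $T\ell$.

For $\tau\gg1$, Eq.~\eqref{Dlarge} gives
\be
\Phi(\tau)=\frac\kappa\tau-\frac1{192\tau^2}+O(\tau^{-4}).
\ee
In $\F=E_0+\F_T$ the first term cancels the $\ep^{3/2}$ correction in \eqref{E0}. What is left is the expansion used in \cite{Hen}, which is thereby justified for $T\gg1/\ell$.

For $\tau\ll1$ we need $\D$ at small $z$. For $m\ne0$ let $G_\alpha$ be the Green function of $-\pa_t^2+m^2+z^2e^{2t}+\alpha v$, now with $v=r^2V\ge-1/3$. The partial wave contributes
\be
\int_0^1d\alpha\int dt\;v\,\left[G_\alpha(t,t)-G_0(t,t)\right].
\ee
For $t<0$ we have $v=O(e^{2t})$, and for $t>\ln(1/z)$ the bracket is $O((m^2+z^2e^{2t})^{-3/2})$. These two ranges give $O(1)$ after summation over $m$. Between them we compare with a constant potential, as in section 6. The integrand equals $1/(2\sqrt{m^2+\alpha})-1/(2|m|)$, up to errors $O(|m|^{-3})$ that decrease exponentially away from the two ends. The waves $m\neq0$ thus give $S\ln(1/z)+O(1)$, with $S$ from \eqref{S}.

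For $m=0$ the voltage $W=\sqrt{1+r^2}\,u$ obeys
\be
W'(r)=z^2\,\frac{1+r^2}r\int_0^r\frac{r'dr'}{1+r'^2}\,W(r'),\qquad W(0)=1 .
\ee
Iteration shows that $W$ and $rW'$ are both of exact order $\ln(1/z)$ at $r=1/z$. Beyond this point $V\simeq1/r^2$ and $u$ grows like $I_1(zr)$. Hence $\ln f_0=\ln z+\ln\ln(1/z)+O(1)$. The first order term to be subtracted is
\be
\int_0^\infty dr\,rV\,I_0(zr)K_0(zr)=\tfrac12\ln^2z+\left(\tfrac32+\gamma-\ln2\right)\ln z+O(1).
\ee
Altogether
\be\label{Dsmall}
\D(z)=-\tfrac12\ln^2z-\left(\beta-\tfrac13\right)\ln z+\ln\ln\frac1z+O(1).
\ee
By \eqref{ZP} and \eqref{small}, the remainder has bounded first and second derivatives with respect to $\ln z$. As in \eqref{RT}, it contributes $O(1)$ to $\Phi$. The powers of $\ln z$ are summed with $\zeta(s)(2\pi\tau)^{-s}=-\frac12\tau^{-s}(1+O(s^2))$, and the double logarithm with the trapezoidal rule. The result is
\be
\Phi(\tau)=\tfrac14\ln^2\tau+\left(\frac\beta2-\frac16\right)\ln\tau-\tfrac12\ln\ln\frac1\tau+O(1),\qquad\tau\to0 .
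\ee

We insert this and \eqref{Xi0} into \eqref{FT}, using $\ln\tau=\ln(RT)-L$ and $\ln(2dT)=\ln(RT)-2L$. For $1/R\ll T\ll1/\ell$ we find
\be\label{contact}
\F_T=\F_T^{\rm PFA}+T\left[\frac18\ln^2(RT)+\left(\frac\beta2-\frac1{12}\right)\ln(RT)+\frac12\ln\frac{\ln(R/\ell)}{\ln(1/T\ell)}+O(1)\right].
\ee
The terms $L^2$ and $L$ have cancelled, and the double logarithm vanishes for $d\to0$. So the thermal part stays bounded at contact, as was found for the Dirichlet scalar in \cite{BP}. The cancellation is a strong check, because \eqref{Xi1}, \eqref{Xi0} and \eqref{Dsmall} come from three independent calculations.

\section{Conclusions}
We have extended the leading order result of \cite{BP} to the expansion \eqref{main}, whose remainder is bounded uniformly in the temperature. The known first correction \eqref{Xi1} enters only to identify the local terms. The nonlocal term and the error bound were derived from the wave operator.

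The nonlocal term is the determinant of the TEM mode in the gap. At zero temperature it gives the exact coefficient \eqref{theta} of the $\ep^{3/2}$ correction. At finite temperature it introduces the scale $T\sim1/\sqrt{2Rd}$. Above this scale the $\ep^{3/2}$ correction disappears. Below it the correction is present, and the thermal part is given by \eqref{contact}. For $d=0.1\,\mu$m and $R=10\,\mu$m at room temperature one has $\xi_1\ell\approx1.2$, so the crossover lies at lengths typical of experiments. A comparison with data would, however, require finite conductivity, which we have not included.

Some points remain open. We have an exact representation of $\theta$ and the bounds \eqref{bounds}, but no closed form, and $2.647$ is only a partial sum. We did not calculate the bounded terms in \eqref{Xi0} and \eqref{contact}. At low temperature, $RT\lesssim1$, Eq.~\eqref{main} holds but does not resolve the small thermal part. Finally, the exponent $13/8$ results from simple estimates in the inner region, and we do not expect it to be optimal.

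\end{document}
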